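\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathfrak F}
\newcommand{\ccc}{{\sf cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Clop}{{\sf Clop}}
\newcommand{\RO}{{\sf RO}}

\begin{document}

\title{On Shehtman's first problem for $\beta(\omega^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Continuum Hypothesis, G.~Bezhanishvili, N.~Bezhanishvili,
J.~Lucero-Bryan, and J.~van Mill proved that the modal logic of
$\beta(\omega^2)$ is the logic of $2$-roaches and is axiomatized over
{\sf S4.1} by three Fine-Jankov formulas. We give a short self-contained
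proof of their theorem. The proof takes place in ZFC, so it also answers
their question of whether the Continuum Hypothesis is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The first of two problems raised by Shehtman in 2020 asks for axioms for the
modal logic of $\beta(\omega^n)$, the \v{C}ech-Stone compactification of the
ordinal $\omega^n$. Under the Continuum Hypothesis (CH), the case $n=2$ was
settled by G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan, and van Mill
\cite{BBLM25}. They showed that this logic is determined by a class of finite
frames, which they named $2$-roaches, and that it is axiomatized over
{\sf S4.1} by forbidding three small frames. We give a simpler proof of this
result, and one that does not use CH (see Theorem~\ref{thm: main}).

The problem belongs to the tradition of McKinsey and Tarski \cite{MT44}, in
which $\Box$ is read as interior and $\Diamond$ as closure. For $n=1$ the
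answer is {\sf S4.1.2}. This was proved by G.~Bezhanishvili and Harding
\cite{BH09} from $\mathfrak a=\mathfrak c$, by L\'avi\v{c}ka and Verner
\cite{LV} from the existence of a completely separable MAD family, and by Dow
\cite{Dow19} in ZFC. For $n=2$, the main difficulty is to map $\beta(\omega^2)$
onto a given $2$-roach by a continuous open map. In \cite{BBLM25} the roach is
unravelled into a willow tree, its clusters are collapsed and later restored,
and maps from copies of $\omega^*$ onto the various branches are made to agree
along $P$-sets. This rests on partition lemmas proved by transfinite recursion,
Parovi\v{c}enko's Theorem, and the Homeomorphism Extension Theorem.

Our point is that no agreement between the pieces is needed. A $2$-roach is a
union of frames with a top. Given \emph{arbitrary} continuous open maps of
$\beta(\omega)$ onto these frames, one explicit formula combines them into a
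map of $\beta(\omega^2)$ onto the roach, clusters included
(Lemma~\ref{lem: gluing}). The formula works equally well if the convergent
sequences in $\omega^2$ are given length $\omega_1$. The resulting
compactification embeds in $\beta(\omega)$, so the same lemma also produces,
by induction, the maps on $\beta(\omega)$ that it takes as input. Thus even the
case $n=1$ need not be assumed.

The logical half of the argument also becomes shorter. In \cite{BBLM25} the
finite frames for the axioms are classified, and the finite model property is
then imported from Zakharyaschev's theorem on axioms in one variable. We apply
the three axioms directly in the canonical model, after which an ordinary
filtration suffices. Apart from textbook facts, which are stated where they
are used, everything is proved below.

Section~\ref{sec: prelims} fixes terminology. We show that the axioms hold in
$\beta(\omega^2)$ in Section~\ref{sec: forbidden}, and that they are complete
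for $2$-roaches in Section~\ref{sec: roaches}. The maps are constructed in
Section~\ref{sec: mapping}, the main theorem is deduced in
Section~\ref{sec: main}, and Section~\ref{sec: conclusions} has closing
remarks.

\section{Preliminaries}\label{sec: prelims}

Unexplained notions can be found in \cite{CZ97} (modal logic), \cite{Eng89}
(topology), and \cite{Kop89} (Boolean algebras).

\subsection{Frames and interior maps}

A \emph{frame} is a quasi-ordered set $\F=(W,\le)$. We say that $w$
\emph{sees} $v$ if $w\le v$, and write $\up E$ and $\dn E$ for the upset and
the downset generated by $E$. The \emph{cluster} of $w$ is
$C_w=\up w\cap\dn w$. A point $w$ is a \emph{root} if $\up w=W$, is
\emph{maximal} if $\up w=\{w\}$, and is \emph{quasi-maximal in $E$} if
$w\in E$ and $\up w\cap E\subseteq C_w$. A \emph{top} is a maximal point seen
by all points. The logic {\sf S4.1} extends {\sf S4} by the McKinsey axiom,
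which we use in the form $\Diamond(\Box p\vee\Box\neg p)$. This axiom is valid
in any space whose isolated points are dense. It is valid in a finite frame iff
every point sees a maximal point.

A frame is regarded as a space whose open sets are the upsets. A map is
\emph{interior} if it is continuous and open. So a map $f$ from a space $Y$ to
a frame is interior iff the following hold at each $y\in Y$:
\begin{itemize}
\item[(I1)] $f(O)\subseteq\up f(y)$ for some neighborhood $O$ of $y$;
\item[(I2)] $f(O)\supseteq\up f(y)$ for every neighborhood $O$ of $y$.
\end{itemize}
Such a map satisfies $f^{-1}(\dn w)=\ccc(f^{-1}(w))$, sends isolated points to
maximal points, and is onto once its image contains a root. If $Y$ is itself a
frame, the two conditions say that $f(\up y)=\up f(y)$, and $f$ is called a
\emph{p-morphism}. We write ${\sf L}(Y)$ for the set of formulas valid in $Y$.
If $\F$ is an \emph{interior image} of $Y$, that is, if there is an interior
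map of $Y$ onto $\F$, then ${\sf L}(Y)\subseteq{\sf L}(\F)$.

Let $\F$ be a finite frame with root $r$, and take a variable $p_w$ for each
point $w$. Let $\delta$ be the conjunction of ``exactly one $p_w$ holds,'' of
$p_w\to\Diamond p_v$ for $w\le v$, and of $p_w\to\neg\Diamond p_v$ for
$w\not\le v$. The \emph{Fine-Jankov formula} of $\F$ is
$\chi_\F=\neg(p_r\wedge\Box\delta)$ (see \cite{Fin74}). Since the conjuncts of
$\delta$ spell out (I1) and (I2), we have the following standard fact.

\begin{lemma}\label{lem: Fine}
A valuation on a space $Y$ refutes $\chi_\F$ iff there is an interior map $f$
of an open set $O\subseteq Y$ onto $\F$ such that, for each $w$, the fiber
$f^{-1}(w)$ is the set of points of $O$ at which $p_w$ is true.
\end{lemma}

\subsection{The spaces $X_\kappa$}

For $\kappa\in\{\omega,\omega_1\}$, let $X_\kappa$ be the set
$\omega\times(\kappa+1)$ with the following topology. The points of
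$A=\omega\times\kappa$ are isolated, and $b_n=(n,\kappa)$ has the basic
neighborhoods $\{n\}\times[\alpha,\kappa]$ for $\alpha<\kappa$. Put
$B=\{b_n\mid n\in\omega\}$, and call the sets $\{n\}\times(\kappa+1)$
\emph{columns}. The space $X_\omega$ is homeomorphic to the ordinal
$\omega^2$, and we identify the two. In $X_{\omega_1}$, countable
intersections of open sets are open.

Each column is clopen and has just one non-isolated point, so disjoint closed
subsets of $X_\kappa$ are separated by a clopen set. Hence $X_\kappa$ is normal
and $\beta(X_\kappa)$ is the Stone space of the algebra $\Clop(X_\kappa)$ of
clopen sets. The points of $A$ are isolated and dense in $\beta(X_\kappa)$.
Taking closures in $\beta(X_\kappa)$, normality gives the following for closed
subsets $E,E'$ of $X_\kappa$ (see \cite[Sec.~3.6]{Eng89}):
\begin{itemize}
\item[(N1)] $\ccc(E)\cap\ccc(E')=\ccc(E\cap E')$;
\item[(N2)] $\ccc(E)$ is the \v{C}ech-Stone compactification of $E$.
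\end{itemize}
In particular, $\ccc(B)$ is a copy of $\beta(\omega)$. We will also use that the
closure in $\beta(\omega)$ of a subset of $\omega$ is open.

\section{Forbidden configurations for $\beta(\omega^2)$}\label{sec: forbidden}

\begin{definition}[\cite{BBLM25}]\label{def: three frames}
The frames $\F_1,\F_2,\F_3$ each have two maximal points $m_1,m_2$, and their
orders are generated by the following relations:
\[
\begin{array}{lll}
\F_1: & r<v<m_1, & r<m_2;\\
\F_2: & r_1\le r_2\le r_1, & r_i<m_j\quad(i,j=1,2);\\
\F_3: & r<v_i, & v_i<m_j\quad(i,j=1,2).
\end{array}
\]
Put $\chi_i=\chi_{\F_i}$, and let ${\sf L}$ be the least normal extension of
{\sf S4.1} containing $\chi_1,\chi_2,\chi_3$.
\end{definition}

As in \cite{BBLM25}, soundness comes from normality. Using (N1), we can treat
the three frames together.

\begin{theorem}\label{thm: sound}
${\sf L}\subseteq{\sf L}(\beta(\omega^2))$.
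\end{theorem}

\begin{proof}
The McKinsey axiom is valid because $A$ is dense. Suppose that some $\chi_i$ is
refuted. By Lemma~\ref{lem: Fine}, there is an interior map $f$ of an open set
$O\subseteq\beta(\omega^2)$ onto $\F_i$. Shrinking $O$ around a preimage of a
root, we may assume that $O$ is clopen. Put
\[
D=\dn m_1\cap\dn m_2\quad\text{and}\quad E=\omega^2\cap f^{-1}(D).
\]
The set $f^{-1}(\dn m_j)$ is the closure of the open set $f^{-1}(m_j)$, and
hence is the closure of its own intersection with $\omega^2$. So (N1) gives
$f^{-1}(D)=\ccc(E)$. In particular, $E\ne\varnothing$.

Since $f$ sends isolated points to maximal points, $E\subseteq B$. For
$y\in E$, the set $\{y\}\cup A$ is open in $\omega^2$, which is open in
$\beta(\omega^2)$ by local compactness. Therefore
$\up f(y)\subseteq\{f(y),m_1,m_2\}$ by (I2). For $i=1,2$ no point of $D$ has
this property, so $i=3$.

The set $f^{-1}(v_j)=f^{-1}(\up v_j)\cap\ccc(E)$ is open in $\ccc(E)$, so it
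lies in the closure of $E_j=E\cap f^{-1}(v_j)$. Consequently,
\[
\varnothing\ne f^{-1}(r)\subseteq\ccc(f^{-1}(v_1))\cap\ccc(f^{-1}(v_2))
\subseteq\ccc(E_1)\cap\ccc(E_2).
\]
This contradicts (N1), because $E_1$ and $E_2$ are disjoint and all subsets of
$B$ are closed in $\omega^2$.
\end{proof}

\section{The logic of $2$-roaches}\label{sec: roaches}

\begin{definition}[\cite{BBLM25}]\label{def: roach}
A \emph{$2$-roach} is a finite rooted {\sf S4.1}-frame $\F$ with a point $s$,
called a \emph{splitting point}, such that
\begin{itemize}
\item[(R1)] $\up s=\{s\}\cup\max(\F)$, where $\max(\F)$ is the set of maximal
points;
\item[(R2)] each point outside $\dn s$ sees exactly one maximal point.
\end{itemize}
We write ${\sf L}(\mathcal R_2)$ for the logic of the class $\mathcal R_2$ of
$2$-roaches.
\end{definition}

This is one of two equivalent descriptions given in \cite{BBLM25}. The other
requires that $\up s$ be a poset of depth at most $2$ and that each
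$\up w\cap\up s$ have the form $\up t_w$. Given (R1) and (R2), take $t_w=s$ if
$w\le s$, and otherwise let $t_w$ be the maximal point above $w$. Conversely,
$w=t_w\in\up s$ for maximal $w$, which yields (R1), and $t_w$ is maximal for
$w\not\le s$, which yields (R2).

Fix a formula $\varphi\notin{\sf L}$. Our aim is to refute it in a $2$-roach.
For the rest of this section, formulas are built from the finitely many
variables of $\varphi$. In the canonical model of ${\sf L}$ for this language,
choose a point refuting $\varphi$, and let $(W,\le)$ be the rooted submodel that
it generates. Distinct points of $W$ are distinguished by a formula. Call a
subset of $W$ \emph{definable} if it is the truth set of a formula. The
definable sets are closed under the Boolean operations and $\dn$. We use two
further properties of $W$.
\begin{itemize}
\item[(C1)] Each point of a definable set $E$ sees a quasi-maximal point of $E$.
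\item[(C2)] For $q\in W$ and $i=1,2,3$, there is no p-morphism of $\up q$ onto
$\F_i$ whose fibers are intersections of $\up q$ with definable sets.
\end{itemize}
Property (C1) is Fine's maximal point principle \cite{Fin85}, and follows from
Zorn's Lemma. Indeed, if $\psi$ defines $E$ and $Z\subseteq E$ is a nonempty
chain, then each finite subset of
$\{\psi\}\cup\{\xi\mid\Box\xi\in\bigcup Z\}$ is contained in a member of $Z$, so
this set extends to an upper bound of $Z$ in $E$. Property (C2) follows from
Lemma~\ref{lem: Fine}, since all substitution instances of $\chi_i$ are true
throughout $W$.

Let $M$ be the set of maximal points of $W$. Call $q$ a \emph{fork} if
$\up q\subseteq\{q\}\cup M$ and $q$ sees at least two points of $M$. The next
lemma is an instance of the familiar description of the upper layers of
finitely generated models (see \cite[Ch.~8]{CZ97}).

\begin{lemma}\label{lem: definable}
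Every point of $W$ sees a point of $M$. There are only finitely many maximal
points and forks, and each of them forms a definable singleton.
\end{lemma}

\begin{proof}
A \emph{state} is a conjunction of literals, one for each variable. Applying
the McKinsey axiom to the variables in turn, we find above any point a point
satisfying $\Box\alpha$ for some state $\alpha$. By induction on formulas, all
points satisfying $\Box\alpha$ satisfy the same formulas. So the upset defined
by $\Box\alpha$ is empty or consists of one maximal point. This proves the
assertions about $M$.

Let $q$ be a fork, $\alpha$ its state, and $N=\up q\cap M$. The set $E$ of all
$w$ that satisfy $\alpha$ and have $\up w\cap M=N$ is definable. Hence so is
$E'=\{w\in E\mid\up w\subseteq E\cup M\}$, which contains $q$. For $w\in E'$ we
have $\{w\}\cup N\subseteq\up w\subseteq E'\cup N$. By induction again, all
points of $E'$ satisfy the same formulas, so $E'=\{q\}$. Finally, there are only
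finitely many pairs $(\alpha,N)$.
\end{proof}

A partition $\{M_1,M_2\}$ of $M$ splits $W$ into three definable sets: the
downset $D$ and the upsets $U_1\supseteq M_1$ and $U_2\supseteq M_2$ given by
\[
D=\dn M_1\cap\dn M_2,\qquad U_1=W\setminus\dn M_2,\qquad
U_2=W\setminus\dn M_1.
\]

\begin{lemma}\label{lem: forks exist}
For every partition $\{M_1,M_2\}$ of $M$, each point of $D$ sees a fork that
belongs to $D$.
\end{lemma}

\begin{proof}
By (C1), it suffices to show that each quasi-maximal point $q$ of $D$ is a fork.
The nonempty sets $C_q=\up q\cap D$, $P_1=\up q\cap U_1$, and
$P_2=\up q\cap U_2$ partition $\up q$. If $P_1\not\subseteq M$, then
\[
C_q\mapsto r,\qquad P_1\setminus M\mapsto v,\qquad P_1\cap M\mapsto m_1,
\qquad P_2\mapsto m_2
\]
is a p-morphism onto $\F_1$, contrary to (C2). So $P_1\subseteq M$, and by
symmetry $P_2\subseteq M$. If $C_q\ne\{q\}$, then a formula splits $C_q$ into two
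nonempty parts. Sending these to $r_1,r_2$ and $P_j$ to $m_j$ gives a p-morphism
onto $\F_2$, again contrary to (C2). Thus $\up q\subseteq\{q\}\cup M$.
\end{proof}

\begin{lemma}\label{lem: fork unique}
There is at most one fork.
\end{lemma}

\begin{proof}
Suppose that $a\ne b$ are forks. If they see a common maximal point, let $M_1$
consist of one such point. Otherwise let $M_1$ consist of one maximal point
above $a$ and one above $b$. With $M_2=M\setminus M_1$, we have $a,b\in D$. Let
$S_1=\{a\}$, and let $S_2$ be the set of all other forks in $D$. Both sets are
definable by Lemma~\ref{lem: definable}, and $D=\dn S_1\cup\dn S_2$ by
Lemma~\ref{lem: forks exist}.

The set $\dn S_1\cap\dn S_2$ contains the root, so it has a quasi-maximal point
$q$, and it meets $\up q$ in $C_q$. Define a map on $\up q$ by
\[
C_q\mapsto r,\qquad(\up q\cap\dn S_j)\setminus C_q\mapsto v_j,\qquad
\up q\cap U_j\mapsto m_j\qquad(j=1,2).
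\]
As no fork sees another fork, a member of $S_j$ above $q$ is sent to $v_j$. A
point sent to $v_j$ sees points of both $M_1$ and $M_2$, but no point of
$\dn S_{3-j}$. Since the $U_j$ are upsets, the map is a p-morphism onto $\F_3$,
contrary to (C2).
\end{proof}

\begin{theorem}\label{thm: fmp}
${\sf L}(\mathcal R_2)\subseteq{\sf L}$.
\end{theorem}

\begin{proof}
With $\varphi$ and $W$ as above, we first find $s\in W$ satisfying (R1) and (R2).
If $M$ has only one point, let $s$ be that point. Otherwise, apply
Lemma~\ref{lem: forks exist} to the root and the partitions
$\{\{m\},M\setminus\{m\}\}$. It shows that each $m\in M$ is seen by a fork. By
Lemma~\ref{lem: fork unique}, there is thus exactly one fork $s$, and it
satisfies (R1). By Lemma~\ref{lem: forks exist}, a point that sees two maximal
points sees $s$, so (R2) holds.

It remains to filtrate. Treat $\Diamond$ as primitive. For $u\in\up s$, let
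$\delta_u$ define $\{u\}$, and let $\Sigma$ be the finite set of subformulas of
$\varphi$ and of the formulas $\Diamond\delta_u$. Identify points that agree on
$\Sigma$, and order the classes by the transitive closure $\preceq$ of
$\{([w],[v])\mid w\le v\}$. If $[w]\preceq[v]$, then each
$\Diamond\psi\in\Sigma$ that is true at $v$ is true at $w$. Hence this finite
rooted quotient is a filtration through $\Sigma$, and so it refutes $\varphi$
(see \cite[Sec.~5.3]{CZ97}).

For $u\in\up s$ we have $[u]=\{u\}$, so these classes form an upset. Moreover,
$[w]\preceq[u]$ iff $w\le u$, because $\Diamond\delta_u\in\Sigma$. It follows
that the maximal classes are the $[m]$ with $m\in M$, that every class sees one
of them, and that $[s]$ satisfies (R1) and (R2). So $\varphi$ is refuted in a
$2$-roach.
\end{proof}

\section{Mapping lemmas}\label{sec: mapping}

We start with a simple way of extending interior maps. Versions of it appear
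in \cite{BH09,BBLM25}.

\begin{lemma}\label{lem: padding}
Let $K$ be a closed subspace of $Y$, let $\F$ be a frame with top $m$, and let
$h:K\to\F$ be interior. Then the extension $f:Y\to\F$ of $h$ that sends
$Y\setminus K$ to $m$ is interior.
\end{lemma}

\begin{proof}
On the open set $Y\setminus K$, conditions (I1) and (I2) hold because $m$ is
maximal. If $O$ is an open set meeting $K$, then the nonempty upset
$h(O\cap K)$ contains $m$, so $f(O)=h(O\cap K)$. Hence at points of $K$ both
conditions are inherited from $h$.
\end{proof}

\subsection{The gluing lemma}

The next lemma is the heart of the proof. We map $\ccc(B)$ onto $\dn s$, and
reserve an open set $U_v$ for each point $v\notin\dn s$. Inside $U_v$ we place a
closed set $K_v$ that maps openly onto $\beta(\omega)$, and hence onto $\up v$.
The set $K_v$ is chosen to accumulate at just those points of $\ccc(B)$ whose
images see $v$.

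\begin{lemma}[Gluing Lemma]\label{lem: gluing}
Let $\F=(W,\le)$ be a $2$-roach with a non-maximal splitting point $s$, and put
$V=W\setminus\dn s$. Suppose that the subframes $\dn s$ and $\up v$, for
$v\in V$, are interior images of $\beta(\omega)$. Then $\F$ is an interior image
of $\beta(X_\kappa)$ for both $\kappa=\omega$ and $\kappa=\omega_1$.
\end{lemma}

\begin{proof}
Fix onto interior maps $g:\ccc(B)\to\dn s$ and $h_v:\beta(\omega)\to\up v$ for
$v\in V$. By (R2), each $\up v$ has a top $m_v$, and $s\le m_v$ by (R1). The map
$(n,\alpha)\mapsto b_n$ extends to a retraction
$\pi:\beta(X_\kappa)\to\ccc(B)$.

Split $\kappa$ into cofinal sets indexed by $V\times\omega$. This gives a coloring
$c:A\to V\times\omega$ such that every neighborhood of every $b_n$ contains points
of all colors. Let $U=\beta(X_\kappa)\setminus\ccc(B)$. The set $U$ is a union of
clopen subsets $O$ of $\beta(X_\kappa)$. By (N2), each such $O$ is the
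\v{C}ech-Stone compactification of the discrete space $O\cap X_\kappa=O\cap A$,
so $c$ extends continuously over $O$ with values in the compact space
$V\times\beta(\omega)$, where $V$ is discrete. By density these extensions agree
on overlaps. Thus $c$ extends to a continuous map
\[
(\sigma,\rho):U\to V\times\beta(\omega).
\]
The open sets $U_v=\sigma^{-1}(v)$ partition $U$. Let $K_v$ be the closure in
$U_v$ of
\[
N_v=\{x\in U_v\mid\rho(x)\in\omega\text{ and }g\pi(x)\le v\},
\]
and define $f:\beta(X_\kappa)\to W$ by
\[
f(x)=\begin{cases}
g(x) & \text{if }x\in\ccc(B),\\
h_v\rho(x) & \text{if }x\in K_v,\\
m_v & \text{if }x\in U_v\setminus K_v.
\end{cases}
\]

\begin{claim}
The map $f$ is interior on each $U_v$.
\end{claim}

\begin{proof}
The sets $O\cap K_v$, where $O\subseteq U_v$ is clopen in $\beta(X_\kappa)$,
form a base of $K_v$. Such a set is compact and has $O\cap N_v$ as a dense
subset. So $\rho(O\cap K_v)$ is the closure of $\rho(O\cap N_v)\subseteq\omega$,
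and is therefore open in $\beta(\omega)$. Thus $\rho$ is interior on $K_v$, and
hence so is $h_v\rho$. By Lemma~\ref{lem: padding}, $f$ is an interior map from
$U_v$ to $\up v$, which is open in $\F$.
\end{proof}

\begin{claim}
Condition {\rm(I1)} holds at each $p\in\ccc(B)$.
\end{claim}

\begin{proof}
We have $g\pi(x)\le f(x)$ for all $x$. On $\ccc(B)$ the two sides are equal. On
$K_v$ we have $g\pi(x)\le v\le f(x)$, because $\{x\mid g\pi(x)\le v\}$ is closed
and contains $N_v$. On $U_v\setminus K_v$ we have $g\pi(x)\le s\le m_v$. So $f$
maps the open neighborhood $\{x\mid g(p)\le g\pi(x)\}$ of $p$ into $\up f(p)$.
\end{proof}

\begin{claim}
Condition {\rm(I2)} holds at each $p\in\ccc(B)$.
\end{claim}

\begin{proof}
Let $O$ be a clopen neighborhood of $p$ and let $g(p)\le v$. We show that
$v\in f(O)$. If $v\le s$, then $v\in g(O\cap\ccc(B))$ because $g$ is interior. So
let $v\in V$. If $p\in B$, then $p$ is isolated in $\ccc(B)$, so $g(p)=s$ and $v$
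is maximal by (R1). In this case $f$ sends all of $U_v$ to $v$, and $O$ meets
$U_v$ by the choice of $c$.

Now let $p\notin B$, and put $S=\{n\mid b_n\in O\}$. For each $n\in S$ and each
$k\le n$, pick a point $a_{n,k}\in O\cap A$ of color $(v,k)$ in the $n$th column.
The set $T$ of these points meets each column in a finite set, so it is closed
in $X_\kappa$. By (N1), $\ccc(T)$ misses $\ccc(B)$, and hence
$\ccc(T)\subseteq O\cap U_v$.

Fix $k\in\omega$, and let $T_k=\{a_{n,k}\mid n\in S,\ n\ge k\}$. The compact set
$\pi(\ccc(T_k))$ contains all but finitely many points of $O\cap B$, so it
contains $p$. Take $x_k\in\ccc(T_k)$ with $\pi(x_k)=p$. Then $\rho(x_k)=k$ and
$g\pi(x_k)\le v$, so $x_k\in N_v$. Therefore the compact set
$\rho(\ccc(T)\cap K_v)$ contains $\omega$, and so equals $\beta(\omega)$. As $h_v$
is onto, $v\in f(\ccc(T)\cap K_v)\subseteq f(O)$.
\end{proof}

By the three claims, $f$ is interior. It is onto because $\dn s$ contains a root
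of $\F$.
\end{proof}

\subsection{Frames with a top}

The hypothesis of the Gluing Lemma is always satisfied, by the result of
\cite{BH09} that Dow \cite{Dow19} established in ZFC. We derive this result from
the Gluing Lemma itself. The link is the following special case of van Douwen's
embedding theorem for $P$-spaces (see \cite{DvM82,vMi84}), whose known proof by
translations we include. Embeddings of this kind were earlier applied to modal
logic in \cite{BBLM21}.

\begin{lemma}\label{lem: embedding}
The space $\beta(X_{\omega_1})$ is homeomorphic to a closed subspace of
$\beta(\omega)$.
\end{lemma}

\begin{proof}
Let $X=X_{\omega_1}$ and $I=\Clop(X)$. By Stone duality, it suffices to map
$\wp(\omega)$ homomorphically onto $I$. A member of $I$ is countable or
co-countable in each column, so $|I|\le\mathfrak c$. Hence the compact group
$G=2^I$ has a countably infinite dense subset $Q$, by the
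Hewitt-Marczewski-Pondiczery Theorem \cite[Thm.~2.3.15]{Eng89}. Define
$e:X\to G$ by letting $e(x)(a)=1$ iff $x\in a$.

In the complete Boolean algebra $\RO(G)$ of regular open sets, take an
ultrafilter $u$ containing all clopen neighborhoods of $0$, and put
\[
\theta(O)=\{x\in X\mid O+e(x)\in u\}.
\]
Translations are automorphisms of $\RO(G)$, so $\theta:\RO(G)\to\wp(X)$ is a
homomorphism. For clopen $O$ we have $\theta(O)=e^{-1}(O)$, so each $a\in I$ is
the image of the clopen set $\{z\in G\mid z(a)=1\}$.

We check that $\theta(O)\in I$ for every $O\in\RO(G)$. A maximal disjoint family
of nonempty basic clopen subsets of $O$ is countable, and $O$ is the interior of
the closure of its union. So there is a countable $J\subseteq I$ such that $O+z$
depends only on the restriction of $z$ to $J$. Since countable intersections of
open subsets of $X$ are open, $x\mapsto e(x)|_J$ is locally constant. Thus
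$\theta(O)$ is clopen.

Finally, $O\mapsto O\cap Q$ embeds $\Clop(G)$ in $\wp(Q)$. By Sikorski's
Extension Theorem \cite[Thm.~5.9]{Kop89}, a homomorphism from a subalgebra into a
complete Boolean algebra extends to the whole algebra. So there is a homomorphism
$\eta:\wp(Q)\to\RO(G)$ with $\eta(O\cap Q)=O$ for all clopen $O$. Then
$\theta\eta$ maps $\wp(Q)$ onto $I$.
\end{proof}

\begin{proposition}[\cite{BH09,Dow19}]\label{prop: top}
Every finite rooted frame with a top is an interior image of $\beta(\omega)$.
\end{proposition}

\begin{proof}
Let $\F=(W,\le)$ have top $m$, and let $C$ be its cluster of roots. We use
induction on $|W|$. The case $|W|=1$ is trivial, so let $|W|>1$. Then
$m\notin C$. Form $\F^+$ by adding a new point $s$ with $\dn s=C\cup\{s\}$ and
$\up s=\{s,m\}$. Then $\F^+$ is a $2$-roach with splitting point $s$, and sending
$s$ to $m$ while fixing $W$ is a p-morphism of $\F^+$ onto $\F$.

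For $v\in W\setminus C$, the frame $\up v$ is the same in $\F^+$ as in $\F$, and
is an interior image of $\beta(\omega)$ by the inductive hypothesis. To handle
$\dn s$, note that $\omega^*=\beta(\omega)\setminus\omega$ has $\mathfrak c$
nonempty clopen sets, each with at least $\mathfrak c$ points. Choosing $|C|$ new
points from each of them in turn, and distributing the unused points arbitrarily,
we partition $\omega^*$ into dense sets $Z_w$ for $w\in C$. Sending $Z_w$ to $w$
and $\omega$ to $s$ gives an interior map of $\beta(\omega)$ onto $\dn s$.

By the Gluing Lemma, $\F^+$, and hence $\F$, is an interior image of
$\beta(X_{\omega_1})$. Now apply Lemmas~\ref{lem: embedding}
and~\ref{lem: padding}.
\end{proof}

\section{The logic of $\beta(\omega^2)$}\label{sec: main}

\begin{proposition}\label{prop: image}
Every $2$-roach is an interior image of $\beta(\omega^2)$.
\end{proposition}

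\begin{proof}
Let $\F$ be a $2$-roach with splitting point $s$. If $s$ is maximal, then it is a
top by (R1). In this case Proposition~\ref{prop: top} gives an interior map of
$\ccc(B)$ onto $\F$, and Lemma~\ref{lem: padding} extends it to
$\beta(\omega^2)$. Suppose that $s$ is not maximal. By (R1) and (R2), the frames
$\dn s$ and $\up v$, for $v\notin\dn s$, are rooted and have tops. So
Proposition~\ref{prop: top} allows us to apply the Gluing Lemma with
$\kappa=\omega$.
\end{proof}

We can now prove the main theorem of \cite{BBLM25} in ZFC.

\begin{theorem}\label{thm: main}
We have
\[
{\sf L}(\beta(\omega^2))={\sf L}(\mathcal R_2)={\sf S4.1}+\chi_1+\chi_2+\chi_3.
\]
In particular, ${\sf L}(\beta(\omega^2))$ is a finitely axiomatizable and
decidable logic with the finite model property.
\end{theorem}

\begin{proof}
Theorem~\ref{thm: sound}, Proposition~\ref{prop: image}, and
Theorem~\ref{thm: fmp} give, in this order, the inclusions
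\[
{\sf L}\subseteq{\sf L}(\beta(\omega^2))\subseteq{\sf L}(\mathcal R_2)
\subseteq{\sf L}.
\]
As $2$-roaches are finite, the logic has the finite model property. Together
with finite axiomatizability, this implies decidability by Harrop's Theorem (see
\cite[Ch.~16]{CZ97}).
\end{proof}

\section{Conclusions}\label{sec: conclusions}

The last section of \cite{BBLM25} asks whether the description of
${\sf L}(\beta(\omega^2))$ depends on CH. By Theorem~\ref{thm: main}, it does
not. It is also conjectured there that for $n\ge3$ the logic of $\beta(\omega^n)$
is the logic of $n$-roaches. We have not addressed this conjecture. Our Gluing
Lemma relies on $\up v$ having a top for each $v\notin\dn s$, and this can fail
in a $3$-roach.

\begin{thebibliography}{99}

\bibitem{BBLM21}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill,
\emph{Tree-like constructions in topology and modal logic},
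Arch. Math. Logic \textbf{60} (2021), 265--299.

\bibitem{BBLM25}
G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan, and J.~van Mill,
\emph{On Shehtman's two problems},
J. London Math. Soc. \textbf{111} (2025), no.~3, e70090; arXiv:2308.13684.

\bibitem{BH09}
G.~Bezhanishvili and J.~Harding,
\emph{The modal logic of $\beta(\mathbb N)$},
Arch. Math. Logic \textbf{48} (2009), 231--242.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev,
\emph{Modal logic}, Oxford University Press, 1997.

\bibitem{Dow19}
A.~Dow, \emph{Some special regular open subsets of $\omega^*$}, preprint, 2019,
\url{https://webpages.uncc.edu/adow/June19Madf.pdf}.

\bibitem{DvM82}
A.~Dow and J.~van Mill,
\emph{An extremally disconnected Dowker space},
Proc. Amer. Math. Soc. \textbf{86} (1982), 669--672.

\bibitem{Eng89}
R.~Engelking, \emph{General topology}, second ed., Heldermann, Berlin, 1989.

\bibitem{Fin74}
K.~Fine, \emph{An ascending chain of S4 logics},
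Theoria \textbf{40} (1974), 110--116.

\bibitem{Fin85}
K.~Fine, \emph{Logics containing K4. Part II},
J. Symbolic Logic \textbf{50} (1985), 619--651.

\bibitem{Kop89}
S.~Koppelberg, \emph{Handbook of Boolean algebras. Vol.~1},
North-Holland, Amsterdam, 1989.

\bibitem{LV}
T.~L\'avi\v{c}ka and J.~L.~Verner,
\emph{Completely separable MAD families and the modal logic of $\beta\omega$},
J. Symbolic Logic, doi:10.1017/jsl.2019.88; arXiv:1709.06862.

\bibitem{MT44}
J.~C.~C.~McKinsey and A.~Tarski, \emph{The algebra of topology},
Ann. of Math. \textbf{45} (1944), 141--191.

\bibitem{vMi84}
J.~van Mill, \emph{An introduction to $\beta\omega$},
Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984,
pp.~503--567.

\end{thebibliography}

\end{document}
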